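\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NC}{\ensuremath{\mathsf{NC}}}
\newcommand{\RNC}{\ensuremath{\mathsf{RNC}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Approximate Counting in NC up to Dobrushin Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
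We give deterministic parallel algorithms for approximate counting in graphical models of unbounded degree. Consider a single-site dynamics on a fixed set of spins, whose interactions have fixed arity and bounded total strength at each site. If Dobrushin's condition holds with a fixed slack, we compute the distribution of any spin after any given sequence of updates, within error $\epsilon$, in polylogarithmic depth on polynomially many processors. No randomness is used, and the chain need not be reversible. It follows that the corresponding partition functions have \NC{} approximation schemes. The same holds when Dobrushin's condition is replaced by zero-freeness.

We also obtain \NC{} approximation schemes for the hardcore model and for the Ising model with an external field, throughout their uniqueness regimes and with exponents independent of the maximum degree. This answers a question of Liu and Yin, who placed these problems in \RNC{}. The main tool represents the spins produced by the chain as commuting operators, which admit short approximate expansions that can be found in parallel.
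\end{abstract}

\section{Introduction}

The standard way to estimate a partition function is to run a Markov chain. A typical chain is a \emph{single-site dynamics}. It maintains a configuration $\sigma\in Q^V$ on a set $V$ of $n$ sites, and an update at $v$ redraws $\sigma_v$ from a \emph{local update distribution} $P_v^\sigma$ over the spin set $Q$. When $P_v^\sigma$ is the conditional marginal of a Gibbs distribution, the chain is the \emph{Glauber dynamics}. Such an algorithm uses a long sequence of dependent steps and many random bits. It is natural to ask whether either is necessary.

\paragraph{Deterministic parallel counting.}
Liu and Yin~\cite{LY} showed that the long sequence is often unnecessary. They simulate single-site dynamics in parallel under a bound on Dobrushin's influence matrix. In particular, they obtain \RNC{} approximate counting for the hardcore and Ising models in the uniqueness regimes, at any maximum degree. Their last open problem asks for \NC{} algorithms, especially for models of unbounded degree.

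The degree is the difficulty. Correlation decay~\cite{Wei06} and polynomial interpolation~\cite{Bar16,PR17} enumerate connected structures of size $\Theta(\log n)$. At maximum degree $\Delta$ there can be $n^{\Theta(\log\Delta)}$ of them, which is too many even for a sequential algorithm. Yin and Zhang~\cite{YZ26} recently overcame this obstacle for several models with pairwise interactions. Their algorithm takes polynomial time, but it is sequential, and it rests on a vertex-deletion recursion for pairwise Gibbs distributions.

This leaves the following question. Can the statistics of a weakly dependent single-site dynamics be computed both deterministically and in parallel, whatever its degree?

\subsection{Our Results}

Let $V=[n]$ and $Q=\{0,\ldots,q-1\}$. We say that a quantity can be \emph{approximated in \NC} if a deterministic PRAM achieves error $\epsilon\in(0,1/2)$ in depth $\log^{O(1)}(L/\epsilon)$ on $(L/\epsilon)^{O(1)}$ processors, where $L$ is the input length. The error is additive for probabilities and relative for partition functions. The implied constants may depend on the parameters declared fixed, but not on the degree.

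\paragraph{Dobrushin's criterion.}
The influence $\rho(u,v)$ is the largest total variation distance between $P_v^\sigma$ and $P_v^{\sigma'}$, over configurations $\sigma,\sigma'$ that agree outside $u$. We use the classical condition of~\cite{Dob70}, which is the case $p=1$ of the $\ell_p$ conditions in~\cite{LY}.

\begin{condition}[Dobrushin's condition]\label{cond:dob}
For every $v\in V$, $\sum_u\rho(u,v)\le1-\delta$.
\end{condition}

We also need an explicit description of the update rule.

\begin{condition}[bounded interactions]\label{cond:bdd}
For every $v\in V$ and $c\in Q$,
\[
P_v^\sigma(c)=\frac{b_v(c)e^{H_{v,c}(\sigma)}}{\sum_{c'}b_v(c')e^{H_{v,c'}(\sigma)}},
\qquad H_{v,c}=\sum_e\psi_{v,c,e},
\qquad \sum_e\|\psi_{v,c,e}\|_\infty\le B,
\]
where each $\psi_{v,c,e}$ depends on at most $r$ sites and the external field $b_v$ is any probability vector on $Q$. The input lists the vectors $b_v$ and the tables of the functions $\psi_{v,c,e}$, with rational entries.
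\end{condition}

There is no bound on the number of terms at a site. We take $r,B\ge1$ to be integers.

\paragraph{Main Theorems.}
An \emph{update schedule} is a sequence of sites, to be updated in that order.

\begin{theorem}\label{thm:dyn}
Fix $q,r,B$ and $\delta\in(0,1)$. Given a single-site dynamics satisfying Conditions~\ref{cond:dob} and~\ref{cond:bdd}, an initial configuration and an update schedule, the distribution of the final spin at every site can be approximated in \NC.
\end{theorem}

A \emph{$(q,r,B)$-system} consists of fields $b_v$ and potentials $\psi_e:Q^e\to\mathbb Q$ on nonempty sets $e\subseteq V$, with $|e|\le r$ and $\sum_{e\ni v}\|\psi_e\|_\infty\le B$ for all $v$. Put
\[
Z(t)=\sum_{\sigma\in Q^V}\prod_v b_v(\sigma_v)\exp\Big(t\sum_e\psi_e(\sigma_e)\Big).
\]
Its partition function is $Z=Z(1)$, and its Glauber dynamics satisfies Condition~\ref{cond:bdd}.

\begin{theorem}\label{thm:count}
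Fix $q,r,B$ and $\delta\in(0,1)$. The partition function of a $(q,r,B)$-system whose Glauber dynamics satisfies Condition~\ref{cond:dob} can be approximated in \NC.
\end{theorem}

The method also removes the degree bound from polynomial interpolation for these systems. Let $\cU_\eta$ be the set of complex numbers at distance less than $\eta$ from $[0,1]$.

\begin{theorem}\label{thm:zero}
Fix $q,r,B$ and $\eta\in(0,1)$. The partition function of a $(q,r,B)$-system with $Z(t)\ne0$ for all $t\in\cU_\eta$ can be approximated in \NC.
\end{theorem}

For interactions among three or more sites, and for non-reversible chains, we know of no earlier deterministic polynomial-time algorithm in this generality.

\begin{remark}
The oracle access to $P_v^\sigma$ used in~\cite{LY} is not enough for a deterministic algorithm. Let $n$ Boolean sites be refreshed uniformly, and let one further site then take the value $1$ with probability $f(\sigma)$. Answer every query to $f$ with $0$. These answers are consistent both with $f=0$ and with $f(\sigma)=\operatorname{dist}(\sigma,T)/(2n)$, where $T$ is the set of queried points and the distance is Hamming distance. Both rules satisfy Condition~\ref{cond:dob} with $\delta=1/2$. If $|T|$ is polynomial, their means differ by $1/4-o(1)$.
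\end{remark}

\paragraph{Hardcore and Ising models.}
On a graph $G$, the hardcore model gives an independent set $I$ weight $\lambda^{|I|}$. The Ising model gives $\sigma\in\{0,1\}^V$ weight $\beta^{m(\sigma)}\lambda^{\|\sigma\|_1}$, where $m(\sigma)$ is the number of monochromatic edges.

\begin{theorem}\label{thm:models}
Fix $\delta\in(0,1)$. On graphs of arbitrary maximum degree $\Delta\ge3$, the following partition functions can be approximated in \NC:
\begin{itemize}
\item the hardcore model with $0<\lambda\le(1-\delta)\lambda_c(\Delta)$, where $\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}$;
\item the Ising model with $\frac{\Delta-2+\delta}{\Delta-\delta}\le\beta\le\frac{\Delta-\delta}{\Delta-2+\delta}$ and any $\lambda>0$.
\end{itemize}
\end{theorem}

These are the regimes in which~\cite{LY} gives \RNC{} algorithms for the two models.

\subsection{Related Work in Deterministic Counting}

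Algorithms that evaluate a truncated computation tree parallelize readily when the tree has polynomial size and logarithmic depth. This covers bounded degree~\cite{Wei06}. Correlation decay also handles some families of unbounded degree, under stronger contraction or a bound on graph growth~\cite{LLY13,SSSY17,LiY26}. Yi~\cite{Yi26} treats certain dense models. On the randomized side, Harris et al.~\cite{HKLYZ26} give work-efficient \RNC{} counting algorithms.

The closest work is that of Yin and Zhang~\cite{YZ26}. They give deterministic polynomial-time schemes, without a degree bound, for the hardcore and zero-field Ising models in the uniqueness regimes and for $(2+\delta)\Delta$-colorings. We take our overall plan from them: compute an expansion at high temperature, keep it short by compression in a Hilbert norm, and extrapolate analytically. Our algorithm for the hardcore model is a parallel form of theirs, with the same recursion and the same random-walk norm. Compression is Maurey's sampling argument~\cite{Pis81}. They implement it by polynomially many greedy steps, and we implement it by pairwise independence~\cite{Lub86}.

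Two further ingredients are needed for general dynamics.
\begin{itemize}
\item In a deletion recursion, a call depends only on its ancestors. In a Markov chain, different branches of the history of a spin can meet, and must then use the same random outcome. Local samplers enforce this by remembering what has been revealed~\cite{AJ22,FGWWY25}. We encode that memory in a matrix algebra and equip it with a norm that permits compression (Section~\ref{sec:operators}).
\item Dobrushin's condition need not survive a change of temperature. We therefore extrapolate through a family of chains that are generally not reversible. Analyticity follows from an estimate on higher differences (Section~\ref{sec:analytic}), in the spirit of the regularity results of~\cite{Gro81,DS85}.
\end{itemize}

\section{Preliminaries}

\paragraph{Computation model.}
We count bit operations. We use the standard facts that iterated sums and products of rationals, iterated matrix products, sorting, and exponentials of polynomially bounded arguments (to polynomially many bits) are in \NC. We write $[z^k]G$ for a Taylor coefficient at the origin.

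\paragraph{Unrolling the chain.}
Let the schedule have length $N$, and let $x_j\in Q$ be the spin written by its $j$-th update. We call $j\in[N]$ a \emph{node}. At each site, update $j$ reads either an initial spin or the value of one earlier node. Its update distribution therefore has the form in Condition~\ref{cond:bdd}, with a field $b_j$ and functions $H_{j,c}(x_1,\ldots,x_{j-1})$. Under Condition~\ref{cond:dob}, the influences of the earlier nodes on $j$ sum to at most $1-\delta$.

For $c\ne0$, let $x_{j,c}=\one[x_j=c]$. Expand each table one coordinate at a time, using $h(x_j)=h(0)+\sum_{c\ne0}(h(c)-h(0))x_{j,c}$. This writes $H_{j,c}$ as an explicit polynomial of degree at most $r$ in the indicators. The absolute values of its coefficients sum to at most
\[
B_1=(2q)^rB.
\]

\paragraph{Extrapolation.}
The next lemma is a form of Barvinok's interpolation method.

\begin{lemma}\label{lem:extra}
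Fix $\eta>0$. For $\epsilon\in(0,1/2)$ there are $K=O(\log(1/\epsilon))$ and rationals $\omega_0=1,\omega_1,\ldots,\omega_K$, computable in time $K^{O(1)}$, with $\sum_i|\omega_i|\le\epsilon^{-O(1)}$ and the following property. If $G$ is holomorphic on $\cU_\eta$ and $\re(G-G(0))\le M$ there, then
\[
\Big|G(1)-\sum_{i\le K}\omega_i[z^i]G\Big|\le\epsilon M.
\]
\end{lemma}

\begin{proof}
By~\cite[Lemma~2.2.3]{Bar16}, there are $R>1$ and a real polynomial $p$ with $p(0)=0$ and $p(1)=1$ that maps the disc $|z|\le R$ into $\cU_\eta$. After a small perturbation we may assume that $p$ is rational. Carath\'eodory's inequality gives $|[z^k](G\circ p)|\le2MR^{-k}$ for $k\ge1$. So the coefficients of $G\circ p$ of order at most $K$ sum to $G(1)$ up to an error $\epsilon M$. Their sum is $\sum_{i\le K}\omega_i[z^i]G$, where $\omega_i=\sum_{k\le K}[z^k]p^i$. Finally, $|\omega_i|\le\|p\|_1^i$, where $\|p\|_1$ is the sum of the absolute values of the coefficients of $p$.
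\end{proof}

\section{A Deterministic Algorithm for Simulating Markov Chains}\label{sec:algorithm}

We deform the unrolled chain with two parameters. The parameter $t$ scales the interactions. The parameter $s$ is the probability that an update is carried out rather than replaced by writing the spin $0$. Define
\begin{equation}\label{eq:family}
g_j^t(c\mid x)=\frac{b_j(c)e^{tH_{j,c}(x)}}{\sum_{c'}b_j(c')e^{tH_{j,c'}(x)}},
\qquad
f_j^{s,t}(c\mid x)=(1-s)\one[c=0]+s\,g_j^t(c\mid x).
\end{equation}
For a product $h$ of at most $r$ indicators, put
\[
F_h(s,t)=\sum_{x\in Q^N}h(x)\prod_{j=1}^N f_j^{s,t}(x_j\mid x_{<j}).
\]
This is a polynomial in $s$, and $F_h(1,1)$ is the expectation of $h$ in the original chain.

\begin{lemma}[analyticity]\label{lem:analytic}
Under Conditions~\ref{cond:dob} and~\ref{cond:bdd}, there are $\eta,s_0\in(0,1)$, depending only on $q,r,B,\delta$, such that the following holds for $h=x_{j,c}$. The function $F_h$ is holomorphic on $\mathbb C\times\cU_\eta$, and $|F_h(s,t)|\le2$ whenever
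\[
\text{(a) } s\in\cU_\eta\text{ and }t=1,\qquad\text{or}\qquad
\text{(b) } |s|\le s_0\text{ and }t\in\cU_\eta.
\]
\end{lemma}

\begin{lemma}[coefficients]\label{lem:coeff}
Assume Condition~\ref{cond:bdd}. The coefficient $[s^it^k]F_h$ vanishes for $i>r(k+1)$. Given $K$ and $\xi\in(0,1/2)$, all coefficients with $k\le K$ can be computed within $\xi$ in depth $(K+\log(L/\xi))^{O(1)}$ on $(2^KL/\xi)^{O(1)}$ processors.
\end{lemma}

The algorithm computes these coefficients and returns a linear combination of them.

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
It suffices to estimate $F(1,1)$ for $F=F_{x_{j,c}}$. The probability of spin $0$ follows by subtraction, and a site that is never updated keeps its initial spin. Let $F_i(t)=[s^i]F(s,t)$.

Take weights $(\omega_i)_{i\le K_1}$ from Lemma~\ref{lem:extra} with accuracy $\epsilon/12$, and put $W_1=\sum_i|\omega_i|$. By (a),
\[
\Big|F(1,1)-\sum_i\omega_iF_i(1)\Big|\le\epsilon/3.
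\]
By (b) and Cauchy's estimate, $|F_i|\le2s_0^{-K_1}$ on $\cU_\eta$ for $i\le K_1$. Take a second set of weights $(\omega'_k)_{k\le K_2}$, with accuracy $\epsilon s_0^{K_1}/(12W_1)$, and put $W_2=\sum_k|\omega_k'|$. Then
\[
\Big|F(1,1)-\sum_{i,k}\omega_i\omega'_k[s^it^k]F\Big|\le2\epsilon/3.
\]
The second accuracy is $\epsilon^{O(1)}$, so $K_2=O(\log(1/\epsilon))$ and $W_1W_2\le\epsilon^{-O(1)}$. Apply Lemma~\ref{lem:coeff} with $K=K_2$ and $\xi=\epsilon/(3W_1W_2)$.
\end{proof}

\subsection{Analyticity from Dobrushin's Condition}\label{sec:analytic}

Let $h$ be a complex function of finitely many spins, let $S$ be a set of coordinates, and let $y,y'\in Q^S$. For $u\in S$ put $\partial_uh=h|_{x_u=y'_u}-h|_{x_u=y_u}$, and let $\partial_S=\prod_{u\in S}\partial_u$. Let $D_S(h)$ be the maximum of $|\partial_Sh|$ over $y,y'$ and the remaining coordinates. In particular, $D_\emptyset(h)=\|h\|_\infty$. Induction on $|S|$ gives the product rule
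\begin{equation}\label{eq:leibniz}
\partial_S(hk)=\sum_{A\subseteq S}
(\partial_Ah)\big|_{x_{S\setminus A}=y'_{S\setminus A}}\,
(\partial_{S\setminus A}k)\big|_{x_A=y_A}.
\end{equation}
For $a>0$ define
\[
[h]_a=\sum_{S\ne\emptyset}a^{|S|}D_S(h),\qquad N_a(h)=\|h\|_\infty+[h]_a.
\]
By~\eqref{eq:leibniz}, the norm $N_a$ is submultiplicative.

For $\nu\in\mathbb C^Q$ with $\sum_c\nu_c=0$, put $|\nu|_*=\frac12\|\re\nu\|_1+\frac12\|\im\nu\|_1$. Splitting $\re\nu$ and $\im\nu$ into positive and negative parts gives
\begin{equation}\label{eq:tv}
\Big|\sum_c\nu_cz_c\Big|\le|\nu|_*\max_{c,c'}|z_c-z_{c'}|\qquad(z\in\mathbb C^Q).
\end{equation}
A \emph{kernel} is a complex function $f(c\mid x)$ with $\sum_cf(c\mid x)=1$. For $A\ne\emptyset$, let $D_A^*(f)$ be the maximum of $|\partial_Af(\cdot\mid x)|_*$. If $f$ is a probability kernel, then $D^*_{\{u\}}(f)$ is exactly the influence of $u$.

\begin{lemma}\label{lem:diff}
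Let $f_j(c\mid x_{<j})$, $j\in[N]$, be kernels. Suppose that every $f_j(\cdot\mid x)$ is within $\theta$ of a probability vector in the norm $|\cdot|_*$, and that
\begin{equation}\label{eq:criterion}
\theta+\sum_{A\ne\emptyset}a^{|A|}D_A^*(f_j)\le a\qquad\text{for every }j.
\end{equation}
Then $\big|\sum_xh(x)\prod_jf_j(x_j\mid x_{<j})\big|\le N_a(h)$ for every $h:Q^N\to\mathbb C$.
\end{lemma}

\begin{proof}
For $h$ on $Q^j$, let $T_jh(x)=\sum_cf_j(c\mid x)h(x,c)$, a function on $Q^{j-1}$. It suffices to prove $N_a(T_jh)\le N_a(h)$.

Fix $S\subseteq[j-1]$ and apply~\eqref{eq:leibniz} to each summand. In the term $A=\emptyset$, write $f_j$ as a probability vector plus a remainder. By~\eqref{eq:tv}, this term is at most $D_S(h)+\theta D_{S\cup\{j\}}(h)$ in absolute value. For $A\ne\emptyset$, the vector $\partial_Af_j$ has sum zero. So that term is at most $D_A^*(f_j)D_{(S\setminus A)\cup\{j\}}(h)$. Multiplying by $a^{|S|}$ and summing gives
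\[
N_a(T_jh)\le\sum_{S\subseteq[j-1]}a^{|S|}D_S(h)
+\Big(\theta+\sum_{A\ne\emptyset}a^{|A|}D_A^*(f_j)\Big)
\sum_{S\subseteq[j-1]}a^{|S|}D_{S\cup\{j\}}(h).
\]
By~\eqref{eq:criterion}, the right side is at most $N_a(h)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
We first bound all differences of $g_j^t$, for $t\in\cU_{1/B}$. Put
\[
C_1=\exp(2\cdot3^rB),\qquad C_2=2e^{2B},\qquad a_0=\frac1{2C_1C_2}.
\]
A function $\psi$ of at most $r$ coordinates has $N_1(\psi)\le3^r\|\psi\|_\infty$. Since $|t|\le2$, we get $N_1(e^{tH_{j,c}})\le C_1$.

Let $W$ be the denominator in~\eqref{eq:family}. Then $[W]_{a_0}\le a_0C_1$. Also $|\im(tH_{j,c})|\le1$, so $\re W\ge e^{-2B}\cos1\ge1/C_2$. This proves holomorphy. Apply~\eqref{eq:leibniz} to $W\cdot W^{-1}=1$ and isolate the term $A=\emptyset$. We obtain
\[
[W^{-1}]_{a_0}\le C_2[W]_{a_0}N_{a_0}(W^{-1})\le\tfrac12N_{a_0}(W^{-1}).
\]
Thus $N_{a_0}(W^{-1})\le2C_2$, and
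\begin{equation}\label{eq:kernel}
\sum_cN_{a_0}\big(g_j^t(c\mid\cdot)\big)\le2C_1C_2=1/a_0.
\end{equation}

For (b), take $a=a_0$ and compare $f_j^{s,t}$ with the point mass at $0$. Since $|\nu|_*\le\|\nu\|_1$, the left side of~\eqref{eq:criterion} is at most $|s|(1+1/a_0)$. This is at most $a_0$ when $|s|\le s_0:=a_0^2/2$.

For (a), take $a=\delta a_0^3/2$ and $\eta=\min\{\delta a/8,1/B\}$. Condition~\ref{cond:dob} bounds the terms with $|A|=1$, and~\eqref{eq:kernel} bounds the others:
\[
\sum_{A\ne\emptyset}a^{|A|}D_A^*(g_j^1)\le(1-\delta)a+a^2/a_0^3=(1-\delta/2)a.
\]
Choose $s'\in[0,1]$ with $|s-s'|<\eta$. Comparison with the probability kernel $f_j^{s',1}$ gives $\theta\le2\eta$. Since $g_j^1$ is real, $D_A^*(f_j^{s,1})\le(1+2\eta)D_A^*(g_j^1)$. So the left side of~\eqref{eq:criterion} is at most $(1-\delta/2)a+4\eta\le a$.

In both cases Lemma~\ref{lem:diff} gives $|F_h|\le N_a(x_{j,c})=1+a\le2$.
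\end{proof}

\subsection{Spins as Operators}\label{sec:operators}

Give each node a register with basis $\{e_*\}\cup\{e_c:c\ne0\}$, where $*$ means that the node has not been revealed. For $c\ne0$, define the matrices
\[
\sS_c=e_ce_c^{\top},\qquad \sV_c=e_ce_*^{\top}.
\]
The first tests for a recorded value, and the second records a new one. They satisfy
\begin{equation}\label{eq:mult}
\sS_c\sS_{c'}=\one[c=c']\sS_c,\qquad
\sS_c\sV_{c'}=\one[c=c']\sV_c,\qquad
\sV_c\sS_{c'}=\sV_c\sV_{c'}=0.
\end{equation}
Let $\cA_1$ be the real algebra with basis $I,(\sS_c),(\sV_c)$. Define a linear functional by $\varphi_1(I)=\varphi_1(\sV_c)=1$ and $\varphi_1(\sS_c)=0$. Put $\cA=\cA_1^{\otimes N}$ and $\varphi=\varphi_1^{\otimes N}$. We write $\sS_{j,c}$ and $\sV_{j,c}$ for the copies acting on register $j$.

Let $\mathbb K=\mathbb R[[s,t]]$, and regard $f_{j,c}=f_j^{s,t}(c\mid\cdot)$ as a $\mathbb K$-valued function.

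\begin{lemma}[representation]\label{lem:rep}
There is a unital $\mathbb K$-algebra homomorphism $\pi$ from the functions $Q^N\to\mathbb K$ to $\cA\otimes\mathbb K$ such that the operators $\sX_{j,c}=\pi(x_{j,c})$ satisfy
\begin{equation}\label{eq:operator}
\sX_{j,c}=\sS_{j,c}+\sV_{j,c}\,\pi(f_{j,c}),
\end{equation}
and $\varphi(\pi(h))=\sum_xh(x)\prod_jf_j^{s,t}(x_j\mid x_{<j})$ for every $h$.
\end{lemma}

\begin{proof}
Suppose $\pi$ has been defined on functions of $x_{<j}$, with images acting only on the earlier registers. Define $\sX_{j,c}$ by~\eqref{eq:operator}. It commutes with all these images, because they commute with one another and with everything on register $j$. By~\eqref{eq:mult},
\[
\sX_{j,c}\sX_{j,c'}=\one[c=c']\sX_{j,c}.
\]
These are the defining relations of the indicators $x_{j,c}$. A function of $x_{\le j}$ is uniquely of the form $h=h_0+\sum_{c\ne0}x_{j,c}(h_c-h_0)$, where $h_c=h|_{x_j=c}$. So substituting $\sX_{j,c}$ for $x_{j,c}$ extends $\pi$ to a homomorphism. The values of $\varphi_1$ give
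\[
\varphi(\pi(h))=\varphi\Big(\pi\Big(h_0+\sum_{c\ne0}f_{j,c}(h_c-h_0)\Big)\Big)
=\varphi\Big(\pi\Big(\sum_{c\in Q}f_{j,c}h_c\Big)\Big).
\]
The last expression averages out node $j$. Induction proves the formula.
\end{proof}

Thus dependence between branches is accounted for exactly by operator multiplication. Next we choose a norm in which multiplication is well behaved. Declare
\[
I,\qquad \sS_c\ \ (c\ne0),\qquad \sV_c-I\ \ (c\ne0)
\]
to be an orthonormal basis of $\cA_1$, and give $\cA$ the tensor product inner product. Then $\varphi(y)=\langle I,y\rangle$, so
\begin{equation}\label{eq:readout}
|\varphi(y)|\le\|y\|.
\end{equation}

A \emph{word} is a tensor product of matrices from $\{I,\sS_c,\sV_c\}$. Its \emph{size} $|w|$ is the number of factors other than $I$. Put $\kappa=2q$.

\begin{lemma}\label{lem:word}
For every word $w$ and every $y\in\cA$, both $\|wy\|$ and $\|yw\|$ are at most $\kappa^{|w|}\|y\|$.
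\end{lemma}

\begin{proof}
Operator norms multiply under tensor products, so consider one register. Write $y=\alpha I+\sum_c\beta_c\sS_c+\sum_c\gamma_c\sV_c$. Then
\[
\|y\|^2=\Big(\alpha+\sum_c\gamma_c\Big)^2+\sum_c\beta_c^2+\sum_c\gamma_c^2.
\]
By Cauchy--Schwarz, $|\alpha|$ and $|\alpha+\beta_c|$ are at most $\sqrt{q+1}\,\|y\|$. By~\eqref{eq:mult},
\[
\sS_cy=(\alpha+\beta_c)\sS_c+\gamma_c\sV_c,\quad
y\sS_c=(\alpha+\beta_c)\sS_c,\quad
\sV_cy=\alpha\sV_c,\quad
y\sV_c=(\alpha+\beta_c)\sV_c.
\]
Since $\|\sS_c\|=1$, $\|\sV_c\|^2=2$ and $\sS_c\perp\sV_c$, each of these has squared norm at most $2(q+1)\|y\|^2\le\kappa^2\|y\|^2$.
\end{proof}

\subsection{Computing the Coefficients}\label{sec:coeff}

We state the evaluation procedure abstractly, since it will be used twice. The levels and the map $\cP$ below are needed only for the hardcore model.

\begin{definition}\label{def:atomic}
An \emph{atomic algebra} is a real algebra with semi-inner products $\langle\cdot,\cdot\rangle_\ell$, indexed by \emph{levels} $\ell$, and a set of \emph{atoms} encoded by strings of polynomial length. A \emph{list} is a rational linear combination $\sum_i\alpha_ia_i$ of atoms, and its \emph{mass} is $\sum_i|\alpha_i|$. We require:
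\begin{enumerate}
\item For every atom $a$ and element $y$, $\|a\|_\ell\le1$ and $\|ay\|_\ell,\|ya\|_\ell\le\|y\|_\ell$.
\item A product of two atoms is an atom times a rational in $[-1,1]$.
\item There may be a linear map $\cP$, with $\|\cP y\|_\ell\le\|y\|_{\ell+1}$, that sends each atom to a list of mass at most $1$.
\item Products, inner products and $\cP$-images of atoms can be computed exactly in \NC.
\end{enumerate}
\end{definition}

A \emph{circuit} has inputs $\alpha a$, with $\alpha\ne0$ rational and $a$ an atom, and has sum gates, binary product gates and $\cP$-gates. Every gate has a level. The arguments of a gate have its own level, except that the argument of a $\cP$-gate is one level higher.

The \emph{mass} $m(g)$ of a gate is its value when each input $\alpha a$ is replaced by $|\alpha|$ and $\cP$ is replaced by the identity. Its \emph{degree} is $1$ at an input, the sum of the argument degrees at a product, and the largest argument degree otherwise.

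\begin{theorem}[parallel evaluation]\label{thm:circuit}
Consider a circuit of depth $\Lambda$ over an atomic algebra, with all degrees at most $d$. Let $L'$ bound the description length of the circuit and the algebra. Given $\xi\in(0,1)$, one can compute for every gate $g$ a list $\widehat g$ with
\[
\|g-\widehat g\|\le\xi\,m(g)
\]
in the seminorm of its level. The computation is deterministic and takes depth $\Lambda\log^{O(1)}(L'd/\xi)$ on $(L'd/\xi)^{O(1)}$ processors.
\end{theorem}

The proof is in Section~\ref{sec:compress}.

\begin{proof}[Proof of Lemma~\ref{lem:coeff}]
Take the elements $\kappa^{-|w|}w$, for words $w$, as the atoms of $\cA$, and use a single level. The first requirement of Definition~\ref{def:atomic} follows from Lemma~\ref{lem:word} and $\|I\|=1$. By~\eqref{eq:mult}, a product of words $w,w'$ is zero or a word of size at most $|w|+|w'|$. This gives the second requirement. Products and inner products are computed register by register. Note that $\sS_{j,c}$ and $\sV_{j,c}$ have mass $\kappa$.

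\emph{The circuit.} Work modulo $t^{K+1}$, and start with $\sX^{(0)}_{j,c}=0$. In round $\ell$, compute for all nodes in parallel
\begin{align*}
U_{j,c}&=t\,H_{j,c}(\sX^{(\ell)}),\qquad
E_{j,c}=\sum_{k=1}^K\frac{U_{j,c}^k}{k!},\qquad
Y_j=\sum_{c\in Q}b_j(c)E_{j,c},\\
\sX^{(\ell+1)}_{j,c}&=\sS_{j,c}+s\,b_j(c)\sV_{j,c}(I+E_{j,c})\Big(I+\sum_{k=1}^K(-Y_j)^k\Big)\qquad(c\ne0).
\end{align*}
The factors in each monomial of $H_{j,c}$ are multiplied in any fixed order.

Since $\pi$ is a homomorphism, \eqref{eq:family} and~\eqref{eq:operator} show that $\sX$ is a fixed point of this iteration modulo $t^{K+1}$. The previous iterate enters only after multiplication by $t$. Hence $\sX^{(\ell)}\equiv\sX\pmod{t^\ell}$ for $\ell\le K+1$. By Lemma~\ref{lem:rep},
\[
F_h\equiv\varphi\big(h(\sX^{(K+1)})\big)\pmod{t^{K+1}}.
\]

\emph{Size and degree.} Give each coefficient in $s,t$ of each intermediate expression its own gate, and implement multiplication by convolution. Omit coefficients to which no term contributes. In the full expansion, a term of order $t^k$ contains at most $k$ occurrences of the expressions $U$. It therefore contains at most $r(k+1)$ occurrences of the expressions $\sX$. Each occurrence of $\sX$ supplies at most one factor $s$, which proves the vanishing claim. Each occurrence of $U$ or $\sX$ accounts for $O(1)$ inputs, so all degrees are $O(K+1)$. The circuit has size polynomial in $L$ and $K$, and depth polynomial in $K$.

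\emph{Mass.} Put $t_0=1/(8B_1(3\kappa)^r)$. The \emph{total mass} of an expression is the sum of the masses of its coefficients, with the coefficient of $s^it^k$ weighted by $t_0^k$. Total mass is subadditive and submultiplicative.

Suppose every $\sX^{(\ell)}_{j,c}$ has total mass at most $3\kappa$. Then $U_{j,c}$ has total mass at most $1/8$. So $E_{j,c}$ and $Y_j$ have total mass at most $e^{1/8}-1<1/7$. The total mass of $\sX^{(\ell+1)}_{j,c}$ is then at most
\[
\kappa+\kappa\cdot\tfrac87\cdot\tfrac76\le3\kappa.
\]
By induction, each output gate has mass at most $(3\kappa)^rt_0^{-K}=2^{O(K+1)}$.

Apply Theorem~\ref{thm:circuit} with accuracy $\xi(3\kappa)^{-r}t_0^K$, and evaluate $\varphi$ exactly on the resulting lists. By~\eqref{eq:readout}, the errors are at most $\xi$.
\end{proof}

\section{Circuit Evaluation via Pairwise-Independent Compression}\label{sec:compress}

We prove Theorem~\ref{thm:circuit}. The basic step shortens a list without exceeding a given bound on its mass.

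\begin{lemma}[compression]\label{lem:compress}
Let $y=\sum_{i=1}^p\alpha_ia_i$ be a list of mass at most $m$, where $m>0$ is a given rational, and let $M\ge1$. At any level, one can find a list $\widehat y$ of at most $M$ terms, each with coefficient $\pm m/M$, such that $\|y-\widehat y\|\le2m/\sqrt M$. The algorithm is in \NC{} when $M$ is given in unary.
\end{lemma}

\begin{proof}
Find a prime $P\in[pM,2pM]$ by exhaustive search. Assign $\lfloor P|\alpha_i|/m\rfloor$ elements of $\mathbb F_P$ to index $i$, using disjoint blocks. For an element $z$ assigned to $i$, put $X(z)=\operatorname{sgn}(\alpha_i)a_i$. For all other elements put $X(z)=0$. For uniform $z$ we have
\[
\|m\,\E X(z)-y\|\le mp/P\le m/M.
\]
For $(u,v)\in\mathbb F_P^2$, let $y_{u,v}=\frac mM\sum_{k=1}^MX(u+kv)$. If $(u,v)$ is uniform, the points $u+kv$ are uniform and pairwise independent. Since $\|X\|\le1$,
\[
\E\|y_{u,v}-m\,\E X\|^2\le m^2/M.
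\]
So some pair satisfies $\|y-y_{u,v}\|\le2m/\sqrt M$. Compute $\|y-y_{u,v}\|^2$ from the inner products of the atoms, for all $P^2$ pairs in parallel, and select a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Put $M=\lceil(2d\Lambda/\xi)^2\rceil$ and $\tau=2/\sqrt M$. Process the gates in order of depth, with inputs at depth $0$ represented exactly. At any other gate $g$, apply its operation to the lists of its arguments. The result has mass at most $m(g)$. Compress it by Lemma~\ref{lem:compress}, with the bound $m(g)$ and the seminorm at the level of $g$. The compressed list again has mass at most $m(g)$.

The exact value of $g$ also has a list of mass at most $m(g)$, possibly a very long one. Multiplication on either side by a list of mass $m$ increases each seminorm by a factor of at most $m$. Hence, at a product gate $g=g_1g_2$,
\begin{align*}
\|g_1g_2-\widehat g_1\widehat g_2\|
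&\le\|(g_1-\widehat g_1)g_2\|+\|\widehat g_1(g_2-\widehat g_2)\|\\
&\le m(g_2)\|g_1-\widehat g_1\|+m(g_1)\|g_2-\widehat g_2\|.
\end{align*}
Consider the relative error $\|g-\widehat g\|/m(g)$. Before compression, it is at most the sum of the argument errors at a product gate, and at most the largest argument error at a sum gate or $\cP$-gate. Compression adds at most $\tau$. Induction therefore gives
\[
\|g-\widehat g\|\le\tau\deg(g)\operatorname{depth}(g)\,m(g)\le\xi\,m(g).
\]

It remains to bound the resources. Every stored list has at most $M$ terms, so every list presented for compression has polynomial length. Let $D$ be the product of the input denominators, and let $\Gamma\ge1$ bound the input coefficients in absolute value. By induction, $D^{\deg(g)}m(g)$ is an integer and
\[
m(g)\le\big(\Gamma(L')^{\operatorname{depth}(g)}\big)^{\deg(g)}.
\]
Thus the masses have polynomial bit length, and so do the stored coefficients $\pm m(g)/M$. Each layer is consequently an \NC{} computation.
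\end{proof}

\section{Applications}

\subsection{Application to Partition Functions}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\mu$ be the Gibbs distribution, and choose $\sigma_v^*$ to maximize $b_v$. Every Glauber update at $v$ gives this spin probability at least $p_0=e^{-2B}/q$. So
\[
p_i:=\mu(\sigma_i=\sigma_i^*\mid\sigma_{<i}=\sigma^*_{<i})\ge p_0,
\]
and
\begin{equation}\label{eq:selfred}
Z=\prod_vb_v(\sigma_v^*)\cdot\exp\Big(\sum_e\psi_e(\sigma_e^*)\Big)\cdot\prod_{i=1}^np_i^{-1}.
\end{equation}

For each $i$, start the chain at $\sigma^*$ and sweep $T$ times through the sites $i,\ldots,n$. Compare it with a copy started from $\mu(\cdot\mid\sigma_{<i}=\sigma^*_{<i})$, whose law these updates preserve. Couple each update optimally. If the disagreement probabilities before an update at $v$ are $(d_u)$, the new one at $v$ is at most $\sum_u\rho(u,v)d_u$. Each sweep therefore reduces their maximum by the factor $1-\delta$. The final spin at $i$ equals $\sigma_i^*$ with probability within $(1-\delta)^T$ of $p_i$.

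Take $T=O(\log(n/\epsilon))$ and apply Theorem~\ref{thm:dyn} for all $i$ in parallel. This estimates each $p_i$ within $p_0\epsilon/(10n)$. Substitution in~\eqref{eq:selfred} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
We have $Z(0)=1$, and $|Z(t)|\le e^{2Bn}$ on the convex set $\cU_\eta$. So $G=\log Z$ has a holomorphic branch there with $G(0)=0$ and $\re G\le2Bn$. By Lemma~\ref{lem:extra}, it suffices to compute its first $K=O(\log(n/\epsilon))$ coefficients to inverse polynomial accuracy. Now
\[
G'(t)=\sum_e\E_{\mu_t}\psi_e,
\]
where $\mu_t$ is the Gibbs distribution at parameter $t$. After expanding the $\psi_e$ in indicators, we need only the coefficients of $\E_{\mu_t}h$ for products $h$ of at most $r$ indicators.

Let $M_t$ be the transition matrix of one Glauber sweep at parameter $t$. It is analytic near $0$ and satisfies $\mu_tM_t=\mu_t$. At $t=0$ a sweep redraws all spins independently, so the rows of $M_0$ are equal. If a row vector $\nu$ has sum zero, then $\nu M_t=\nu(M_t-M_0)$, and this vector again has sum zero. For any initial distribution $\nu_0$, it follows that
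\[
(\nu_0-\mu_t)M_t^{K+1}=(\nu_0-\mu_t)(M_t-M_0)^{K+1}=O(t^{K+1}).
\]
Thus $\E_{\mu_t}h$ agrees through order $K$ with $F_h(1,t)$ for the schedule of $K+1$ sweeps, with $h$ evaluated on the last sweep. Its coefficient of $t^k$ is $\sum_{i\le r(k+1)}[s^it^k]F_h$. Lemma~\ref{lem:coeff} computes these numbers, and does not require Condition~\ref{cond:dob}.
\end{proof}

\subsection{Application to the Hardcore and Ising Models}

We now prove Theorem~\ref{thm:models}. Let $\Delta_0$ be a sufficiently large constant depending on $\delta$.

\paragraph{Bounded degree.}
For $\Delta<\Delta_0$ we use Weitz's algorithm~\cite{Wei06}. A conditional marginal of a two-spin system equals the root marginal of its self-avoiding walk tree. In the stated regimes, truncating this tree at depth $\ell$ changes the marginal by at most $Ce^{-c\ell}$, where $C,c>0$ depend only on $\delta$ and $\Delta_0$. For the hardcore model see~\cite{Wei06,LLY13}. For the Ising model, each partial derivative of the log-odds recursion is at most
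\begin{equation}\label{eq:ising}
\frac{|\beta-1|}{\beta+1}\le\frac{1-\delta}{\Delta-1}
\end{equation}
in absolute value, and every vertex below the root has at most $\Delta-1$ children.

A tree of depth $O(\log(n/\epsilon))$ has polynomial size and can be evaluated one level at a time. Apply the chain rule as in~\eqref{eq:selfred}, using the empty set for the hardcore model and the spin favored by the field for the Ising model. The required conditional probabilities are bounded below by a constant. This gives an \NC{} algorithm.

\paragraph{The Ising model at large degree.}
Changing one neighbor multiplies the conditional odds by $\beta^{\pm2}$. Its influence is therefore at most $\tanh(|\log\beta|/2)$, which is the left side of~\eqref{eq:ising}. For $\Delta\ge2/\delta$, the influences on a site sum to at most $1-\delta/2$. Also $\Delta|\log\beta|\le\Delta\log\frac{\Delta}{\Delta-2}\le3\log3$.

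Replace $\log\beta$ by a rational within $\delta\epsilon/(100n^2)$. This changes $\log Z$ by at most $\epsilon/100$ and leaves a slack of at least $\delta/4$. After normalizing the fields we have a $(2,2,4)$-system, and Theorem~\ref{thm:count} applies.

\paragraph{The hardcore model at large degree.}
Since $\Delta\lambda_c(\Delta)\to e$, we may assume $\Delta\lambda\le(1-\delta/2)e$. This model does not satisfy Condition~\ref{cond:bdd}. Following~\cite{YZ26}, we use the deletion recursion instead.

Write $Z_H$ for the hardcore partition function of a graph $H$ at activity $\zeta/\Delta$. For $U\subseteq V$ and $v\in V$, put
\[
w(U,v)=\Delta\log\frac{Z_{G-U}}{Z_{G-U-v}},
\]
which is zero if $v\in U$. Let $u_1<\cdots<u_{\deg(v)}$ be the neighbors of $v$. For functions $F$ of the pair $(U,v)$, define
\[
(\cP F)(U,v)=\frac1\Delta\sum_{i=1}^{\deg(v)}F\big(U\cup\{v,u_1,\ldots,u_{i-1}\},u_i\big),
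\qquad \chi(U,v)=\one[v\notin U].
\]
Split the independent sets according to whether they contain $v$, and delete the neighbors of $v$ one at a time. This gives
\begin{equation}\label{eq:hardcore}
w=\Delta\log\Big(1+\frac\zeta\Delta\,\chi\,e^{-\cP w}\Big),
\qquad
\log Z_G=\frac1\Delta\sum_{v\in V}w([v-1],v).
\end{equation}
The recursion terminates, because $U$ grows whenever $\chi\ne0$.

We need analyticity uniformly in $\Delta$. Results of this kind are known~\cite{PR19,BBP}, and we include a short proof by an invariant convex region.

\begin{lemma}\label{lem:hc}
Let $\gamma\in(0,1)$. Suppose that $|\zeta|\le1/8$, or that $|\zeta|\le(1-\gamma)e$ and $|\arg\zeta|\le\gamma^2/64$. Then~\eqref{eq:hardcore} is well defined with the principal logarithm, and $|w(U,v)|\le e$. Each $w(U,v)$ is holomorphic in the interior of this domain.
\end{lemma}

\begin{proof}
We use induction on $|V\setminus U|$, and may assume $v\notin U$. Put $y=\zeta e^{-(\cP w)(U,v)}$.

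In the disc we prove $|w|\le1/2$. The induction hypothesis gives $|y|\le e^{1/2}/8<1/4$. Hence $|w|\le|y|/(1-|y|)<1/2$.

In the sector, put $\tau=\gamma/4$. We prove that $w$ lies in
\[
\Omega=\{z:|z|\le e,\ (\im z)^2\le\tau^2\re z\}.
\]
This set is convex and contains $0$, so it contains $(\cP w)(U,v)$. Let $x\in[0,e]$ be the real part of that number. Then $|y|=|\zeta|e^{-x}\le e$, and $\alpha=\arg y$ satisfies
\[
|\alpha|\le\gamma^2/64+\tau\sqrt x\le\gamma/2.
\]
Using $xe^{-x}\le1/e$, we obtain
\[
\frac{\sqrt{|y|}\,|\alpha|}{\tau}\le\sqrt{|\zeta|xe^{-x}}+\frac{\sqrt e\,\gamma}{16}
\le\sqrt{1-\gamma}+\frac\gamma8\le1-\frac{3\gamma}8.
\]
Since $\cos\alpha\ge1-\gamma^2/8$, it follows that $|y|\sin^2\alpha\le\tau^2\cos\alpha$. This says that $y\in\Omega$.

Finally, $w=\int_0^1y/(1+uy/\Delta)\,du$. The integrand has modulus at most $|y|$ and argument between $0$ and $\alpha$. It therefore lies in $\Omega$, and so does $w$.

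In both cases $1+y/\Delta$ has positive real part, which gives holomorphy.
\end{proof}

Take $\gamma=\delta/4$. For a small $\eta=\eta(\delta)>0$, the point $\zeta=z\Delta\lambda$ lies in the interior of the domain of Lemma~\ref{lem:hc} for all $z\in\cU_\eta$. So
\[
\Phi(z)=\frac1n\sum_vw([v-1],v)\Big|_{\zeta=z\Delta\lambda}
\]
is holomorphic and bounded by $e$ on $\cU_\eta$. At $z=1$ it equals $\Delta/n$ times the logarithm of the desired partition function. By Lemma~\ref{lem:extra}, it remains to compute its coefficients through order $K=O(\log(n/\epsilon))$ to inverse polynomial accuracy.

\emph{The algebra.} Consider the following random walk. Choose $v_0$ uniformly and put $U_0=[v_0-1]$. From $(U,v)$, choose $i\in[\Delta]$ uniformly. If $i>\deg(v)$, kill the walk. Otherwise move to $(U\cup\{v,u_1,\ldots,u_{i-1}\},u_i)$. On functions of $(U,v)$, with pointwise multiplication, define
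\[
\langle F,F'\rangle_\ell=\E\big[F(U_\ell,v_\ell)F'(U_\ell,v_\ell)\,\one[\text{alive at step }\ell]\big]
\qquad(0\le\ell\le K).
\]
Jensen's inequality gives $\|\cP F\|_\ell\le\|F\|_{\ell+1}$.

An atom is specified by bits $c_v$ and sets $A_v\subseteq V$, one for each $v\in V$. It is the function
\[
a(U,v)=c_v\one[U\cap A_v=\emptyset].
\]
Both $1$ and $\chi$ are atoms. Atoms are bounded by $1$ and closed under products. For a fixed $i$, the $i$-th summand in the definition of $\cP a$ is an atom: it has set $A_{u_i}$ and bit $c_{u_i}\one[\{v,u_1,\ldots,u_{i-1}\}\cap A_{u_i}=\emptyset]$, and the bit is $0$ if $i>\deg(v)$. Thus $\cP a$ is an average of $\Delta$ atoms.

An inner product of two atoms is a sum of at most $n$ probabilities of the form $\Pr[v_\ell=v,\ U_\ell\cap A=\emptyset]$. For a fixed $A$, restrict the initial distribution to the vertices with $[v_0-1]\cap A=\emptyset$, and retain only the transitions whose added set avoids $A$. The probability is then obtained from a power of an $n\times n$ matrix. All requirements of Definition~\ref{def:atomic} hold.

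\emph{The circuit.} Work modulo $\zeta^{K+1}$, and set $w^{(K)}=0$. For $\ell=K-1,\ldots,0$, compute at level $\ell$
\[
Y=\zeta\chi\sum_{k=0}^K\frac{(-\cP w^{(\ell+1)})^k}{k!},
\qquad
w^{(\ell)}=\sum_{k=1}^K\frac{(-1)^{k-1}}{k\Delta^{k-1}}Y^k.
\]
By~\eqref{eq:hardcore}, $w^{(\ell)}\equiv w\pmod{\zeta^{K-\ell+1}}$. Give each coefficient its own gate, as before. Each occurrence of $Y$ supplies a factor $\zeta$ and accounts for $O(1)$ inputs, so the degrees are $O(K)$.

Weight the coefficient of $\zeta^k$ by $8^{-k}$. If $w^{(\ell+1)}$ has total mass at most $1/2$, then $Y$ has total mass at most $e^{1/2}/8<1/4$, and $w^{(\ell)}$ has total mass less than $1/2$. Thus every output gate has mass at most $8^K$, which is polynomial in $n/\epsilon$.

Theorem~\ref{thm:circuit} now approximates each $[\zeta^k]w$ to any inverse polynomial accuracy in $\|\cdot\|_0$. Since
\[
[z^k]\Phi=(\Delta\lambda)^k\big\langle1,[\zeta^k]w\big\rangle_0,
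\qquad \|1\|_0=1,\qquad \Delta\lambda\le e,
\]
we obtain the required coefficients. This completes the proof of Theorem~\ref{thm:models}. \qed

\section{Conclusion and Open Problems}

For explicit update rules with bounded interactions, Dobrushin's condition suffices to remove both the randomness and the sequential steps from the computation of marginals and partition functions. For the hardcore and Ising models the same is true up to the uniqueness threshold. The processor bounds are polynomial, but extrapolation makes their exponents large.

\paragraph{Open problems.}
Several questions are not settled by these methods.
\begin{itemize}
\item Theorem~\ref{thm:dyn} uses the classical Dobrushin condition, a fixed number of spins and bounded interactions. Does it extend to the other $\ell_p$ conditions of~\cite{LY}, or to a growing number of spins and hard constraints?
\item We do not derandomize the application to CNF formulas in~\cite{LY}. That problem contains DNF counting. Negate the $m$ terms of a DNF whose terms have width $w$, and add the same fresh literals to every resulting clause. A clause width of $O(w+\log m)$ places the formula in the local lemma regime. An approximation scheme with an exponent independent of the clause width would therefore give one for DNFs of logarithmic width; compare~\cite{GMR13}.
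\item Is counting matchings in arbitrary graphs approximable in \NC? The deterministic algorithm of~\cite{YZ26} takes quasipolynomial time. Our results also leave open the parallel complexity of approximating the permanent.
\end{itemize}

\end{document}
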